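\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}

\begin{document}
\title[A symplectic cap of $\s^3/Q_8$ and its contact gluings]{A symplectic cap of $\s^3/Q_8$ via two tangent rational curves and its contact gluings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Chen constructed a small symplectic cap of $\s^3/Q_8$ and showed that it has exactly two contact gluings to the disk bundle over $\R\P^2$ of Euler number $-2$, which produce $\C\P^2\#\overline{\C\P^2}$ and $\s^2\times\s^2$. We give a short proof of this theorem. The cap is a sublevel set of one explicit function on $\C\P^1\times\C\P^1$, and the gluings are counted and identified by a parity computation in a lattice of rank two.
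\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Suppose that a compact symplectic $4$-manifold $(W,\omega)$ has, near its boundary, a Liouville vector field $v$ transverse to $\partial W$. Then $W$ is a {\bf filling}, with {\bf convex} boundary, if $v$ points outward, and a {\bf cap}, with {\bf concave} boundary, if $v$ points inward. The kernel of $i_v\omega$ is a positive contact structure on $\partial W$ in the first case and on $-\partial W$ in the second. A coorientation-preserving contactomorphism from the boundary of a cap to that of a filling joins the two into a closed symplectic $4$-manifold, once the filling is rescaled and a collar is inserted. This is {\bf contact gluing}.

Caps exist in general \cite{Eli, Etn}, but the general constructions do not control their size. Starting from the symplectic $2$-handles of Gay \cite{G}, Chen \cite{C} developed a method for building small caps of Seifert manifolds. This paper gives a direct proof of the first of his main theorems, \cite[Theorem 1.1]{C}. We do not treat the other applications of his method.

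\vspace{3mm}

We keep the notation of \cite{C}. The Seifert manifold
$$
M_0=M((2,1),(2,-1),(2,-1))=M(-1;\tfrac12,\tfrac12,\tfrac12)
$$
has Euler number $\frac12$ and carries the circle action of its Seifert fibration. It is $\s^3/Q_8$ with the reversed orientation. It bounds the disk bundle $W_0$ over $\R\P^2$ of Euler number $-2$, a $\Q$-homology ball which admits a Stein structure (cf. \cite{Go}, \cite[Section 3]{NS}). Finally, $V_0$ is obtained from the $4$-ball by attaching $2$-handles, with framings $4$ and $0$, along an unknot and a parallel copy which links it twice.

\begin{theorem}[Chen]\label{main}
There is a symplectic form on $V_0$ with concave boundary $(M_0,\xi_{inv})$, where $\xi_{inv}$ is tight and $\s^1$-invariant, such that the following hold.
\begin{itemize}
\item[(1)] $V_0$ contains embedded symplectic spheres $S_1,S_2$ with $S_1\cdot S_1=4$ and $S_2\cdot S_2=0$ which meet in one point. In a holomorphic chart at that point, the form is K\"ahler and the spheres are $z_2=0$ and $z_2=-z_1^2$.
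\item[(2)] Let $W$ be $W_0$, or any other $\Q$-homology ball bounded by $M_0$, with any symplectic form having convex boundary $(M_0,\xi_{fil})$. Up to smooth isotopy there are exactly two contactomorphisms $\Phi_1,\Phi_2:(M_0,\xi_{inv})\to(M_0,\xi_{fil})$, and there are diffeomorphisms
$$
V_0\cup_{\Phi_1}W\cong\C\P^2\#\overline{\C\P^2},\qquad V_0\cup_{\Phi_2}W\cong\s^2\times\s^2 .
$$
\end{itemize}
In particular, $W_0$ is a domain with convex boundary in a symplectic $\C\P^2\#\overline{\C\P^2}$, and also in a symplectic $\s^2\times\s^2$.
\end{theorem}

The interest of the theorem is that, by work of Nemirovski and Siegel \cite{NS}, it yields Lagrangian copies of $\R\P^2$ with one open Whitney umbrella in both manifolds (cf. \cite[Corollary 1.2]{C}), although there is none in $\C^2$.

Besides standard facts, such as the tightness of fillable contact structures \cite{Gr, Eli0}, we use three published results. Chen's proof relies on all three as well.

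\begin{itemize}
\item[(A)] (Ghiggini--Lisca--Stipsicz \cite[Theorem 1.1]{GLS}) $M_0$ has three isotopy classes of positive tight contact structures. We need only that there are at most three.
\item[(B)] (Price \cite{P}; cf. \cite{McC}) The group $G$ of isotopy classes of orientation-preserving diffeomorphisms of $M_0$ is isomorphic, through its action on $H_1(M_0)\cong\Z_2\times\Z_2$, to the permutation group of the three nonzero classes.
\item[(C)] (McDuff \cite{McD}; cf. \cite[Theorem 1.16]{We}) A closed connected symplectic $4$-manifold containing an embedded symplectic sphere of self-intersection $0$ is an $\s^2$-bundle over a surface, or a blow-up of one.
\end{itemize}

In \cite{C}, the cap is assembled by attaching Gay's handles along the binding of a rational open book with periodic monodromy. Tightness is proved by transverse surgery, and a symmetry of $\xi_{inv}$ is obtained from a classification of $\s^1$-invariant contact structures. The gluings are then analyzed by means of an involution of $W_0$ and explicit spheres running through both pieces. None of these steps is needed here. In Section 2 we find the cap as a neighborhood of the curve $w(w-z^2)=0$ in $\C\P^1\times\C\P^1$, where concavity, invariance and tightness are immediate. In Section 3 we show that one nonzero class of $H_1(M_0)$ is fixed by every contactomorphism and cannot die in a $\Q$-homology ball filling. The theorem then follows by counting an orbit.

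\begin{remark}
The statement, and the plan of combining a cap with (A), (B) and (C), are Chen's. Making a neighborhood of an ample divisor concave by means of a K\"ahler potential is classical (cf. \cite{B}); symplectic versions are due to Li and Mak \cite{LM} and to Golla and Starkston \cite{GS}. The function $q$ of Section 3 is an instance of the quadratic function of a $spin^c$ structure. That function, and the use of its vanishing to constrain fillings, go back to Looijenga and Wahl \cite{LW} (cf. \cite{DM}). We prove the two properties of it that we need. Our count also recovers the fact, known from \cite{GLS}, that all tight contact structures on $M_0$ are contactomorphic. In particular, our $\xi_{inv}$ is contactomorphic to the one in \cite{C}.
\end{remark}

\section{A concave neighborhood of two tangent rational curves}

Let $(z,w)$ be affine coordinates on $Y=\C\P^1\times\C\P^1$. Let $S_1$ and $S_2$ be the graphs of the maps $w=z^2$ and $w=0$ from $\C\P^1$ to $\C\P^1$, and put $D=S_1\cup S_2$. These are smooth rational curves with
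$$
S_1\cdot S_1=4,\qquad S_2\cdot S_2=0,\qquad S_1\cdot S_2=2,
$$
and they meet only at $(0,0)$. Define
$$
\rho(z,w)=\frac{|w|^2\,|w-z^2|^2}{(1+|z|^2)^2(1+|w|^2)^2}.
$$
This is the squared norm of a section of $\mathcal O(2,2)$ with divisor $D$, so it is smooth on $Y$ and vanishes exactly on $D$. For small $\epsilon>0$ we set
$$
V=\{\rho\leq\epsilon\},\qquad U=\{\rho\geq\epsilon\},\qquad M=\partial U=-\partial V .
$$

\begin{lemma}\label{handles}
If $\epsilon$ is small enough, then it is a regular value of $\rho$, and $V$ is diffeomorphic to $V_0$. The classes of $S_1,S_2$ form a basis of $H_2(V)$.
\end{lemma}

\begin{proof}
Cut $V$ into $V^+=V\cap\{|z|\geq1\}$ and $V^-=V\cap\{|z|\leq1\}$.

Over the closed disk $\{|z|\geq1\}\subset\C\P^1$ the two graphs are disjoint, and on each fiber $\{z\}\times\C\P^1$ the two zeros of $\rho$ are nondegenerate minima. By the Morse lemma with parameters, for small $\epsilon$ the set $V^+$ consists of two disjoint disk bundles over this disk, with zero sections $S_i\cap V^+$, and $d\rho\neq0$ on $V^+\setminus D$. Thus $V^+$ is a pair of $2$-handles, attached to $V^-$ along $V\cap\{|z|=1\}$.

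On $D\cap\{|z|\leq 1\}$ we have $|w|\leq1$, so $|w|^2<2$ on $V^-$ for small $\epsilon$. Let $E$ generate the flow $(z,w)\mapsto(e^tz,e^{2t}w)$, which multiplies the numerator of $\rho$ by $e^{8t}$. On $V^-\setminus D$,
$$
E(\log\rho)=8-\frac{4|z|^2}{1+|z|^2}-\frac{8|w|^2}{1+|w|^2}>8-2-\frac{16}{3}>0 .
$$
Hence $\epsilon$ is a regular value, and $E$ points out of $V^-$ along both of its faces, $\rho=\epsilon$ and $|z|=1$. Each nonconstant flow line in $\C^2$ runs from the origin to infinity, so it crosses $\partial V^-$ exactly once. Therefore $V^-$ is a $4$-ball with a corner, and the flow identifies its boundary with the unit sphere.

The flow preserves $D$, so the attaching circles become the link of $w(w-z^2)=0$. This link consists of the unknot $w=0$ and a parallel copy linking it twice. Each $S_i$ is the union of the core of a handle and a smooth disk in $V^-$. Hence $S_1,S_2$ form a basis of $H_2(V)$, and the framings are their self-intersections $4$ and $0$.
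\end{proof}

Fix such an $\epsilon$, with $\epsilon<\frac14$. The circle acts holomorphically on $Y$ by $t\cdot(z,w)=(tz,t^2w)$, and this action preserves $\rho$.

\begin{lemma}\label{seifert}
There is an orientation-preserving, $\s^1$-equivariant diffeomorphism $M\cong M_0$.
\end{lemma}

\begin{proof}
The action has four fixed points. Three lie on $D$, and the fourth, $p=(0,\infty)$, has $\rho(p)=1$. So none lies on $M$. The remaining points with nontrivial stabilizer are those with $z=0$ or $z=\infty$, and their stabilizer is $\{\pm1\}$. Since
$$
\rho(0,w)=\frac{|w|^4}{(1+|w|^2)^2},\qquad \rho(\infty,w)=\frac{|w|^2}{(1+|w|^2)^2},
$$
$M$ meets $z=0$ in one orbit and $z=\infty$ in two. By Lemma \ref{handles}, $M$ is connected and $H_1(M)$ is finite. Hence $M$ is Seifert fibered over the sphere, with three singular fibers of multiplicity $2$. Such a circle action is determined by its Euler number (cf. \cite{NR}), so it remains to check that $e(M)=\frac12$.

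Let $R$ be the generator of the action, of period $2\pi$. Choose an invariant $1$-form $\theta$ on $U\setminus\{p\}$ with $\theta(R)=1$, so that $e(M)=-\frac1{4\pi^2}\int_M\theta\wedge d\theta$. As $i_Rd\theta=0$, the $4$-form $d\theta\wedge d\theta$ vanishes. By Stokes' theorem, $e(M)$ equals the Euler number of a small invariant sphere around $p$. The linear action on $\s^3$ with weights $(m,n)$ has Euler number $-1/mn$, and in the coordinates $(z,1/w)$ the weights at $p$ are $(1,-2)$. Thus $e(M)=\frac12$.
\end{proof}

From now on we identify $V$ with $V_0$ and $M$ with $M_0$.

\vspace{2mm}

{\bf Proof of Theorem \ref{main}, except for part (2):}

\vspace{2mm}

Let $J$ be the complex structure of $Y$, and write $d^cf=-df\circ J$. On $Y\setminus D$ put $\phi=-\log\rho$ and $\lambda=d^c\phi$. The logarithm of the numerator of $\rho$ is pluriharmonic, so $d\lambda$ is the restriction of the product K\"ahler form
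$$
\omega=2\,dd^c\log(1+|z|^2)+2\,dd^c\log(1+|w|^2)
$$
on $Y$. The Liouville field of $\lambda$ is the K\"ahler gradient of $\phi$. Along $M$ it points out of $U$ and into $V$. Hence $(V,\omega)$ is a cap and $(U,\omega)$ is a filling of
$$
\xi_{inv}:=\ker\lambda|_M .
$$
Being fillable, $\xi_{inv}$ is tight. It is $\s^1$-invariant because the action preserves $J$ and $\phi$. The curves $S_1,S_2$ are complex, hence symplectic, and the chart $(z_1,z_2)=(z,w-z^2)$ is as required in (1). \qed

\section{A quadratic function and the two gluings}

Let $L=H_2(V_0)=\Z S_1\oplus\Z S_2$. Its intersection matrix is twice the unimodular matrix $\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$. Since $H_1(V_0)=0$, duality and the exact sequence of the pair give
$$
H_2(V_0,\partial V_0)=L^\ast=\tfrac12L,\qquad H_1(M_0)=\tfrac12L/L .
$$
Write $c_1$ for the first Chern class of $V_0$, extended linearly to $\frac12L$. By adjunction, $c_1(S_1)=6$ and $c_1(S_2)=2$. The three nonzero classes of $H_1(M_0)$ are $a_i=\partial x_i$, with $x_i$ as follows:
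$$
\begin{array}{l|c|c}
\qquad x & x\cdot x & c_1(x)\\ \hline
x_0=S_2/2 & 0 & 1\\
x_1=S_1/2 & 1 & 3\\
x_2=(S_1+S_2)/2 & 2 & 4
\end{array}
$$
For $x\in\frac12L$ define
$$
q(\partial x)=x\cdot x-c_1(x)\pmod 2 .
$$
This is a well-defined function $q:H_1(M_0)\to\Z_2$, because $\ell\cdot\ell$, $c_1(\ell)$ and $2x\cdot\ell$ are even for all $\ell\in L$. The table shows that
$$
q(a_0)=1,\qquad q(a_1)=q(a_2)=0 .
$$
Both lemmas below come from Wu's formula: if $c$ is the first Chern class of a $spin^c$ structure on a closed oriented $4$-manifold, then $y\cdot y-c(y)$ is even for every integral class $y$.

We first dispose of coorientations. Complex conjugation $(z,w)\mapsto(\bar z,\bar w)$ preserves $V$ and sends $\lambda$ to $-\lambda$. It acts as $-1$ on $L$, hence trivially on $H_1(M_0)$, so by (B) its restriction to $M_0$ is isotopic to the identity. Composing with it if necessary, we may take any contactomorphism with source $(M_0,\xi_{inv})$ to preserve coorientations, without changing its smooth isotopy class. We do so below.

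\begin{lemma}\label{fixed}
Every contactomorphism $g$ of $(M_0,\xi_{inv})$ fixes the class $a_0$.
\end{lemma}

\begin{proof}
The $spin^c$ structure of the complex manifold $V_0$ restricts on $M_0$ to that of $\xi_{inv}$, which $g$ preserves. So the closed oriented manifold $N=V_0\cup_g(-V_0)$ has a $spin^c$ structure whose first Chern class $c$ restricts to $c_1$ on each half.

Write $g_\ast a_0=a_i$. The relative classes $x_0$ in the first half and $x_i$ in the second have matching boundaries, so they come from a class $y\in H_2(N;\Z)$. Rationally $y$ is the orthogonal sum of $x_0$ and $x_i$, and therefore
$$
y\cdot y-c(y)=x_0\cdot x_0-x_i\cdot x_i-c_1(x_0)-c_1(x_i)\equiv q(a_0)+q(a_i)\pmod2 .
$$
By Wu's formula $q(a_i)=q(a_0)=1$, and so $i=0$.
\end{proof}

\begin{lemma}\label{glue}
Let $W$ be as in Theorem \ref{main}(2), let $\Phi:(M_0,\xi_{inv})\to(M_0,\xi_{fil})$ be a contactomorphism, and put $X=V_0\cup_\Phi W$. Then the kernel of $H_1(M_0)\to H_1(W)$ has exactly one nonzero element $\kappa$, and one of the following holds:
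\begin{itemize}
\item[(i)] $\Phi_\ast a_1=\kappa$ and $X\cong\C\P^2\#\overline{\C\P^2}$;
\item[(ii)] $\Phi_\ast a_2=\kappa$ and $X\cong\s^2\times\s^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By excision, the exact sequence of the pair $(X,W)$ reads
$$
H_2(W)\to H_2(X)\to\tfrac12L\to H_1(W)\to H_1(X)\to0 .
$$
The groups $H_1(W)$ and $H_2(W)$ are finite. Hence $b_1(X)=0$, $b_2(X)=2$, and $H_2(X)$ modulo torsion is identified with
$$
\Lambda=\{x\in\tfrac12L:\ \Phi_\ast\partial x=0\text{ in }H_1(W)\}.
$$
This identification respects the intersection forms and the first Chern classes, since it does so on the finite index subgroup $L$.

Now $\Lambda$ is unimodular and $L$ has determinant $-4$, so $L$ has index $2$ in $\Lambda$. Thus $\Lambda=L+\Z x_i$ for a single $i$, and $\kappa=\Phi_\ast a_i$ is the only nonzero element of the kernel. Wu's formula on the symplectic manifold $X$ gives $q(a_i)=0$, so $i$ is $1$ or $2$.

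By (C), applied to $S_2$, and by the values of $b_1(X)$ and $b_2(X)$, the manifold $X$ is an $\s^2$-bundle over $\s^2$. It is $\C\P^2\#\overline{\C\P^2}$ if $\Lambda$ is odd and $\s^2\times\s^2$ if $\Lambda$ is even. As $L$ is even, $\Lambda$ has the parity of $x_i\cdot x_i$, which is odd for $i=1$ and even for $i=2$.
\end{proof}

{\bf Proof of Theorem \ref{main}(2):}

\vspace{2mm}

By (A) and (B), the group $G$ has order $6$ and acts on a set of at most three isotopy classes of tight contact structures. So the stabilizer $G_0$ of the class of $\xi_{inv}$ has order at least $2$. By Gray's theorem, each element of $G_0$ is represented by a contactomorphism, and hence fixes $a_0$ by Lemma \ref{fixed}. It follows from (B) that $G_0=\{1,\psi\}$, where $\psi$ interchanges $a_1$ and $a_2$. The orbit of $\xi_{inv}$ therefore has three elements, so it contains every tight contact structure, including $\xi_{fil}$.

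By Gray's theorem again, contactomorphisms $(M_0,\xi_{inv})\to(M_0,\xi_{fil})$ exist, and their smooth isotopy classes form a coset $\{\Phi,\Phi\psi\}$ of $G_0$. So there are exactly two. Since $\psi$ interchanges $a_1$ and $a_2$, one of them is in case (i) of Lemma \ref{glue} and the other is in case (ii). These are $\Phi_1$ and $\Phi_2$.

The last assertion of the theorem follows by giving $W=W_0$ a Stein structure. \qed

\end{document}
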